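\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\IE}{\mathbb E}
\newcommand{\IV}{\mathbb V}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\cinf}{\CC^\infty}
\newcommand{\db}{\bar\partial}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf 1}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
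\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of the central limit theorem\\
for partial Bergman ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the law of large numbers and the central limit
theorem of Ioos for the determinantal point process defined by a circle
action on a prequantized Kähler manifold. No off-diagonal estimate of any
Bergman kernel is used. One trace formula, derived from the
Bochner--Kodaira identity, gives both the variance and the Gaussian limit
in every dimension, and the $H^{\frac12}$-term on the boundary of the
droplet comes from Stokes' theorem. The assumption of bounded geometry is
weakened to completeness and a lower bound on the Ricci curvature.
\end{abstract}

\section{Introduction}

An $N$-dimensional space of square-integrable sections of a Hermitian line
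bundle over a measured space $(X,dv_X)$ determines a random configuration
of $N$ points in $X$, its \emph{determinantal point process}. In terms of
an orthonormal basis $\{s_j\}_{j=1}^N$, the law of the configuration is
\begin{equation}\label{DPP}
\frac{1}{N!}\,\bigl|\det(s_j(x_k))_{j,k=1}^N\bigr|^2\,
dv_X(x_1)\cdots dv_X(x_N)\,.
\end{equation}
One observes it through the \emph{linear statistics}
$\NN[f]:=\sum_{j=1}^N f(x_j)$ of real test functions $f$. The model case
is the Ginibre ensemble \cite{Gin65}, given by the polynomials of degree
less than $N$ on $\C$ with weight $e^{-N|z|^2}$. Its points fill the unit
disk uniformly as $N\to\infty$. Rider and Virág proved in \cite{RV07} that
its linear statistics have Gaussian fluctuations, with an
$H^1$-contribution to the variance from the disk and an
$H^{\frac12}$-contribution from the circle. Ioos extended both results to
Kähler manifolds with a circle action in \cite[Th.\,1.1]{Ioo25}, and the
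purpose of this paper is to give a simpler proof of that theorem.

Let $(X,\om,J)$ be a Kähler manifold of complex dimension $n\geq1$, with
metric $g^{TX}=\om(\cdot,J\cdot)$ and volume form $dv_X=\om^n/n!$. Let
$(L,h^L)$ be a holomorphic Hermitian line bundle whose Chern connection
has curvature $R^L=-2\pi i\,\om$. Suppose that $S^1=\R/\Z$ acts on $L$ and
$X$ preserving all these data. We write $\varphi_t$ for the action and
$\mu\in\cinf(X,\R)$ for its Kostant moment map, recalled in
Section~\ref{actionsec}. A section $s$ of $L^p:=L^{\otimes p}$ has
\emph{weight} $m\in\Z$ if $\varphi_t^*s=e^{2\pi imt}s$ for all $t$. Inside
the space $H^0_{(2)}(X,L^p)$ of square-integrable holomorphic sections,
let $\HH_p$ be the closed span of the sections of weight $m\leq0$. Set
\[
N_p:=\dim\HH_p\,,\qquad D:=\{\mu<0\}\,,\qquad \Sigma:=\mu^{-1}(0)\,.
\]
We make the following assumptions throughout.
\begin{itemize}
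\item[(A)] The metric $g^{TX}$ is complete, and $\Ric\geq-\kappa\,g^{TX}$
for some $\kappa\geq0$.
\item[(B)] The moment map has \emph{polynomial growth}: it is proper and
bounded below, and there are $C_0,\,\ell>0$ and $0<\delta\leq1$ such that
\[
|d\mu|\leq C_0(1+|\mu|)^{1-\delta}\quad\text{and}\quad
\Vol(\{\mu\leq a\})\leq C_0(1+a)^{\ell}\quad\text{for all }a\geq0\,.
\]
\item[(C)] The \emph{droplet} $D$ is not empty, and $S^1$ acts freely on
$\Sigma$, which may be empty.
\end{itemize}
The symplectic reduction $X_0:=\Sigma/S^1$ carries the quotient metric,
with volume form $dv_{X_0}$. For $f\in\cinf_c(X,\R)$ and $k\in\Z$, consider
the Fourier coefficient along the orbits,
\begin{equation}\label{Fourier}
\hat f_k(x):=\int_0^1e^{2\pi ikt}f(\varphi_t(x))\,dt\,,\qquad x\in X\,.
\end{equation}
Its modulus is $S^1$-invariant, so we can define
\begin{equation}\label{sigma}
\sigma^2(f):=\frac1{4\pi}\int_D|df|^2\,dv_X
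+\frac12\int_{X_0}\sum_{k\in\Z}|k|\,|\hat f_k|^2\,dv_{X_0}\,.
\end{equation}

\begin{theorem}\label{mainth}
Under assumptions {\rm(A)--(C)}, the dimension $N_p$ is finite for large
$p$, and $p^{-n}N_p\to\Vol(D)$. The linear statistics $\NN_p[f]$ of the
process \eqref{DPP} associated with $\HH_p$ behave as follows when
$p\to\infty$.
\begin{itemize}
\item[\rm(i)] For every $f\in L^\infty(X,\R)$,
\[
\frac1{N_p}\NN_p[f]\longrightarrow\frac1{\Vol(D)}\int_Df\,dv_X
\quad\text{in probability.}
\]
\item[\rm(ii)] For every $f\in\cinf_c(X,\R)$, the variance satisfies
$p^{1-n}\,\IV[\NN_p[f]]\to\sigma^2(f)$.
\item[\rm(iii)] For every $f\in\cinf_c(X,\R)$, the random variables
$Y_p:=p^{\frac{1-n}2}\bigl(\NN_p[f]-\IE[\NN_p[f]]\bigr)$ satisfy
\[
\IE\bigl[e^{\tau Y_p}\bigr]\longrightarrow e^{\tau^2\sigma^2(f)/2}
\quad\text{for all }\tau\in\R\,.
\]
In particular, $Y_p$ converges in distribution to the centered normal law
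of variance $\sigma^2(f)$. With $\alpha=\frac1{2n}-\frac12$, the variable
$N_p^\alpha(\NN_p[f]-\IE[\NN_p[f]])$ converges in distribution to the
centered normal law of variance $\Vol(D)^{2\alpha}\sigma^2(f)$.
\end{itemize}
\end{theorem}

\begin{rmk}
Theorem~\ref{mainth} differs from the statement in \cite{Ioo25} in three
ways. First, bounded geometry is assumed there, which implies (A), and the
convergence in (iii) is stated in distribution only. Second, the bounds of
\cite[Def.\,4.1]{Ioo25} are written with $|\mu|$ in place of $1+|\mu|$.
Since $d\mu\neq0$ on $\Sigma$, they are to be read outside a compact set,
and they then amount to (B). The condition $D\neq\emptyset$ is implicit
there. Third, the factor $\Vol(D)^{2\alpha}$ is omitted in \cite{Ioo25}.
It equals $1$ when $n=1$, but it is needed in general: for $X=\C^n$ and
$\mu=\pi|z|^2-1$, one has $\Vol(D)=1/n!$.
\end{rmk}

The proof in \cite{Ioo25} starts from the full off-diagonal expansion of
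the Bergman kernel. It derives an expansion of the equivariant kernels,
uniform in the weight, sums over the weights by the Euler--Maclaurin
formula, and computes the variance separately in the bulk and in a
boundary layer. Normality is then deduced from the criterion of Soshnikov
\cite{Sos02}, as used by Berman in \cite{Ber18}. That criterion requires
the variance to diverge, so it does not by itself cover $n=1$, where
Berman's result concerns test functions supported in the bulk. We know of
no other proof in this generality. The closest related result is due to
Deleporte and Lambert \cite{DL25}, who treat spectral projectors of
Berezin--Toeplitz operators on $\C$ by decorrelating the bulk from the
edge and analyzing each in turn. For recent work in neighboring settings,
see Kordyukov \cite{Kor26} and Molag \cite{Mol26}.

Our proof of (ii) and (iii) never separates the bulk from the edge. Write
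$f=f^-+\overline{f^-}$, where $f^-$ contains only Fourier modes that do
not raise the weight. Multiplication by $f^-$ respects the condition
$m\leq0$, so it fails to preserve $\HH_p$ only because it fails to
preserve holomorphy. This second defect does not involve the droplet, and
the Bochner--Kodaira identity computes it in operator norm
(Corollary~\ref{Hankel}). Inserting the result in the logarithmic
derivative of $\IE[e^{t\NN_p[f]}]$ shows that this derivative is
asymptotically affine in $t$ (Proposition~\ref{loop}), with slope
$p^{n-1}$ times
\[
\frac1\pi\re\int_D\langle\db f^-,\db f\rangle\,dv_X\,.
\]
By Stokes' theorem, this number is $\sigma^2(f)$. The droplet enters only
through the limiting density of points (Theorem~\ref{density}), which we
obtain from an ordinary differential equation along the gradient lines of
$\mu$. We quote two textbook facts of geometric analysis, stated in
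Section~\ref{setting}, and no result of \cite{Ioo25}. The method does not
recover the kernel expansions of \cite{Ioo25}, nor the case without
symmetry treated in \cite{DL25}.

The individual ingredients have well-known sources. Proving a central
limit theorem through an approximate equation for the mean of the tilted
process is the method of Johansson \cite{Joh88}. It was applied in the
plane by Ameur, Hedenmalm and Makarov \cite{AHM15}, who also split the
test function, according to analyticity outside the droplet. Berman
\cite{Ber18} combines tilting with $\db$-estimates in the bulk. The
splitting by frequencies is that of Wiener--Hopf theory, as in Widom's
proof \cite{Wid76} of the strong Szegő theorem. Corollary~\ref{Hankel} is
the known first correction in the product of two Berezin--Toeplitz
operators, see \cite{MM12}, and its derivation from the near-optimality of
Hörmander's estimate is in the spirit of Berndtsson \cite{Bnd09}. The
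differential equation along gradient lines goes back to Guillemin and
Sternberg \cite{GS82}. The complexified circle action is also central to
the study of partial Bergman densities by Ross and Singer \cite{RS17} and
by Zelditch and Zhou \cite{ZZ19}.

\section{Bergman projections and circle actions}

Section~\ref{setting} fixes notation and states the two facts that we
quote. Section~\ref{Bergsec} deduces from them all that we need about the
Bergman projection, and Section~\ref{actionsec} brings in the circle
action.

\subsection{Setting}\label{setting}

Hermitian products are linear in the first variable. We write
$\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the pointwise products and
norms induced by $g^{TX}$ and $h^L$, so that $|dz|^2=2$ on $\C$ and
$|\db f|^2=\frac12|df|^2$ for real $f$. We write
$\langle\cdot,\cdot\rangle_p$ for $L^2$-products and $\|\cdot\|$ for
$L^2$-norms and operator norms. Functions act on sections by
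multiplication. Let
\[
P_p:L^2(X,L^p)\to H^0_{(2)}(X,L^p)\qquad\text{and}\qquad
\Pi_p:L^2(X,L^p)\to\HH_p
\]
be the orthogonal projections. We always take $p$ so large that
$\lambda_p:=2\pi p-\kappa\geq p$.

The first fact is the \emph{Bochner--Kodaira identity}
\cite[\S\,1.4]{MM07}. For every smooth compactly supported $(0,1)$-form
$\beta$ with values in $L^p$,
\begin{equation}\label{BK}
\|\db\beta\|^2+\|\db^*\beta\|^2
=\|\nabla^{0,1}\beta\|^2+2\pi p\,\|\beta\|^2
+\langle\Ric\beta,\beta\rangle_p\,.
\end{equation}
Here $\nabla^{0,1}$ is the $(0,1)$-part of the connection induced by the
Levi-Civita and Chern connections, and $\Ric$ acts as a Hermitian
endomorphism of $T^{*(0,1)}X$.

The second fact is that, the metric being complete, the Kodaira Laplacian
$\Box_p:=\db^*\db$ is \emph{essentially self-adjoint} on $\cinf_c(X,L^p)$,
see \cite{Che73} or \cite[\S\,3.3]{MM07}. Its closure, still written
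$\Box_p$, is non-negative with kernel $H^0_{(2)}(X,L^p)$.

\subsection{Estimates for the Bergman projection}\label{Bergsec}

The first inequality below is Hörmander's estimate, and the second one
bounds its defect.

\begin{prop}\label{Horm}
For every $\eta\in\cinf_c(X,L^p)$,
\begin{equation}\label{Hormfla}
0\leq\|\db\eta\|^2-\lambda_p\|(1-P_p)\eta\|^2\leq\lambda_p^{-1}\,r(\eta)\,,
\end{equation}
where $r(\eta):=\|\nabla^{0,1}\db\eta\|^2
+\langle(\Ric+\kappa)\db\eta,\db\eta\rangle_p$.
\end{prop}

\begin{proof}
Taking $\beta=\db\eta$ in \eqref{BK} gives
\[
\|\Box_p\eta\|^2-\lambda_p\langle\Box_p\eta,\eta\rangle_p=r(\eta)\geq0\,.
\]
By essential self-adjointness, the left-hand side is non-negative on the
whole domain of $\Box_p$. The spectrum of $\Box_p$ therefore lies in
$\{0\}\cup[\lambda_p,\infty)$. For $y\geq\lambda_p$, we have
$0\leq y-\lambda_p\leq\lambda_p^{-1}y(y-\lambda_p)$. Integrating this over
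$[\lambda_p,\infty)$ against the spectral measure of $\eta$ gives
\eqref{Hormfla}.
\end{proof}

\begin{cor}\label{Hankel}
For every compact $K\subset X$, there is $C_K>0$, independent of $p$, such
that for all $u,v\in\cinf(X,\C)$ supported in $K$,
\[
\Bigl\|P_p\,\bar v\,(1-P_p)\,u\,P_p
-\frac1{2\pi p}\,P_p\,\langle\db u,\db v\rangle\,P_p\Bigr\|
\leq C_K\,p^{-2}\,|u|_{\CC^2}\,|v|_{\CC^2}\,.
\]
\end{cor}

\begin{proof}
Let $s,s'\in H^0_{(2)}(X,L^p)$ have norm $1$. Since $s$ is holomorphic, we
have $\db(us)=\db u\otimes s$ and
$\nabla^{0,1}\db(us)=(\nabla^{0,1}\db u)\otimes s$. Hence
$r(us)\leq C|u|_{\CC^2}^2$, with $C$ depending only on $K$, and likewise
for $vs'$. The middle term of \eqref{Hormfla} is a non-negative Hermitian
form in $\eta$. The Cauchy--Schwarz inequality for this form gives
\[
\bigl|\langle\db u\otimes s,\db v\otimes s'\rangle_p
-\lambda_p\langle(1-P_p)us,vs'\rangle_p\bigr|
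\leq C\lambda_p^{-1}\,|u|_{\CC^2}\,|v|_{\CC^2}\,.
\]
Divide by $\lambda_p$ and use $\lambda_p^{-1}=(2\pi p)^{-1}+O(p^{-2})$.
\end{proof}

The \emph{Bergman density} is $B_p(x):=\sum_j|s_j(x)|^2$, where $\{s_j\}$
is any orthonormal basis of $H^0_{(2)}(X,L^p)$. Equivalently, it is the
supremum of $|s(x)|^2$ over the unit ball of that space. We need only its
leading term, which is due to Tian \cite{Tia90}. We include the classical
proof by peak sections.

\begin{lem}\label{Tian}
As $p\to\infty$, we have $p^{-n}B_p\to1$ uniformly on compact sets.
\end{lem}

\begin{proof}
Choose holomorphic coordinates $z$ centered at $x$, defined for $|z|<r_0$,
and a holomorphic frame $\mathbf e$ of $L$, such that
\[
|\mathbf e|^2=e^{-\pi|z|^2+O(|z|^3)}\leq e^{-|z|^2}\qquad\text{and}\qquad
dv_X=(1+O(|z|))\,dv_{\C^n}\,.
\]
The radius $r_0$ and all estimates can be taken uniform for $x$ in a
compact set. On the ball $U_p:=\{|z|<p^{-2/5}\}$, we have
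$|\mathbf e^p|^2dv_X=(1+o(1))\,e^{-\pi p|z|^2}dv_{\C^n}$, with total mass
$(1+o(1))\,p^{-n}$. By the submean inequality, every holomorphic section
$s$ of $L^p$ over $U_p$ thus satisfies
\begin{equation}\label{submean}
|s(x)|^2\leq(1+o(1))\,p^n\int_{U_p}|s|^2\,dv_X\,.
\end{equation}
This proves the upper bound.

For the lower bound, take $\eta:=\chi(z)\,\mathbf e^p$, where $\chi$ is a
fixed cut-off function supported in $\{|z|<r_0\}$ and equal to $1$ near
$0$. Then $\|\eta\|^2=(1+o(1))\,p^{-n}$, while $\|\db\eta\|$ is
exponentially small in $p$. By \eqref{Hormfla}, so is $\|\eta-P_p\eta\|$.
The section $\eta-P_p\eta$ is holomorphic over $U_p$ for large $p$, so
\eqref{submean} gives $|P_p\eta(x)|\to1$. Hence
$B_p(x)\geq|P_p\eta(x)|^2/\|\eta\|^2=(1+o(1))\,p^n$.
\end{proof}

\subsection{Circle actions}\label{actionsec}

Let $\xi$ be the vector field generating $\varphi_t$ on $X$. The pullback
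$\varphi_t^*s:=\varphi_t^{-1}\circ s\circ\varphi_t$ is unitary on
$L^2(X,L^p)$ and preserves holomorphy, so it commutes with $P_p$. The
moment map is the $S^1$-invariant function defined by the Kostant formula
\begin{equation}\label{Kostant}
\frac{d}{dt}\Big|_{t=0}\varphi_t^*s=\nabla_\xi s+2\pi i\,p\,\mu\,s\,,
\qquad s\in\cinf(X,L^p)\,.
\end{equation}
The invariance of the connection reads $R^L(\xi,\cdot)=2\pi i\,d\mu$, that
is,
\begin{equation}\label{moment}
d\mu=\om(\cdot,\xi)\,,\qquad\text{or equivalently}\qquad\grad\mu=-J\xi\,.
\end{equation}
By (C), the field $\xi$ does not vanish on $\Sigma$, so $0$ is a regular
value of $\mu$. By (B), the set $\overline D=\{\mu\leq0\}$ is then a
compact manifold with boundary $\Sigma$.

If $s$ is holomorphic of weight $m$, then
$\nabla_{J\xi}s=i\nabla_\xi s$, and
$\nabla_\xi s=2\pi i(m-p\mu)s$ by \eqref{Kostant}. Thus
$\nabla_{\grad\mu}\,s=2\pi(m-p\mu)s$, and
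\begin{equation}\label{ODE}
(\grad\mu)\cdot|s|^2=4\pi\,(m-p\mu)\,|s|^2\,.
\end{equation}

For $u\in\cinf_c(X,\R)$, we set
\begin{equation}\label{split}
u^-:=\frac12\,\hat u_0+\sum_{k>0}\hat u_k\,,\qquad\text{so that}\qquad
u=u^-+\overline{u^-}\,.
\end{equation}
The function $(t,x)\mapsto u(\varphi_t(x))$ is smooth with compact support
in $S^1\times X$. The series therefore converges with all its derivatives,
and $u^-\in\cinf_c(X,\C)$. By \eqref{Fourier}, we have
\begin{equation}\label{lower}
\hat u_k\circ\varphi_t=e^{-2\pi ikt}\,\hat u_k\,,
\end{equation}
so multiplication by $\hat u_k$ lowers weights by $k$. For
$u,f\in\cinf_c(X,\R)$, define
\begin{equation}\label{Gamma}
\Gamma(u,f):=\frac1\pi\re\,\langle\db u^-,\db f\rangle\in\cinf_c(X,\R)\,.
\end{equation}

\begin{lem}\label{Stokes}
For every $f\in\cinf_c(X,\R)$, we have
$\int_D\Gamma(f,f)\,dv_X=\sigma^2(f)$.
\end{lem}

\begin{proof}
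Put $h:=f^-$. Expanding $|\db f-\db h|^2=|\db\bar h|^2=|\partial h|^2$
gives
\begin{equation}\label{Gammaff}
\Gamma(f,f)=\frac1{4\pi}|df|^2
+\frac1{2\pi}\bigl(|\db h|^2-|\partial h|^2\bigr)\,.
\end{equation}
Let $\Omega:=\om^{n-1}/(n-1)!$. Every $(1,0)$-form $\beta$ satisfies
$i\beta\wedge\bar\beta\wedge\Omega=|\beta|^2dv_X$, whence
\[
\bigl(|\db h|^2-|\partial h|^2\bigr)\,dv_X
=i\,d\bar h\wedge dh\wedge\Omega=d\bigl(i\,\bar h\,dh\wedge\Omega\bigr)\,.
\]
By \eqref{moment}, the contraction of $\Omega|_\Sigma$ with $\xi$
vanishes, and the orthogonal complement of $\xi$ in $T\Sigma$ is a complex
subbundle of $TX$, with volume form $\Omega$. So $\Omega|_\Sigma$ is the
pullback of $dv_{X_0}$. Since $\grad\mu$ points out of $D$ and
$J\grad\mu=\xi$, the boundary orientation of $\Sigma$ is given by $\xi$
followed by the complex orientation of this subbundle. Stokes' theorem and
integration along the orbits now yield
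\[
\int_D\bigl(|\db h|^2-|\partial h|^2\bigr)\,dv_X
=\int_{X_0}\int_0^1\bigl(i\,\bar h\,dh(\xi)\bigr)\circ\varphi_t\;dt\,dv_{X_0}
=2\pi\int_{X_0}\sum_{k>0}k\,|\hat f_k|^2\,dv_{X_0}\,,
\]
where the last step uses \eqref{lower} and Parseval's identity. As
$|\hat f_{-k}|=|\hat f_k|$, the claim follows from \eqref{Gammaff}.
\end{proof}

\section{Partial Bergman projections}

This section contains the two properties of $\HH_p$ behind
Theorem~\ref{mainth}: the convergence of its density in
Section~\ref{densitysec}, and a trace formula for its Toeplitz operators
in Section~\ref{tracesec}.

\subsection{The partial Bergman density}\label{densitysec}

Let $\rho_p(x):=\sum_j|s_j(x)|^2$, where $\{s_j\}$ is now an orthonormal
basis of $\HH_p$. Then $N_p=\int_X\rho_p\,dv_X$, whether or not this
number is finite.

\begin{theorem}\label{density}
As $p\to\infty$, we have $p^{-n}\rho_p\to\one_D$ in $L^1(X,dv_X)$. In
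particular, $N_p$ is finite for large $p$, and $p^{-n}N_p\to\Vol(D)$.
\end{theorem}

\begin{proof}
Set $\psi(a):=2\pi C_0^{-2}\,a^2(1+a)^{2\delta-2}$ for $a\geq0$. We claim
that
\begin{equation}\label{decay}
|\rho_p(x)-\one_D(x)B_p(x)|\leq e^{-p\,\psi(|\mu(x)|)}\,\sup_\Sigma B_p
\qquad\text{for all }x\notin\Sigma\,,
\end{equation}
where the supremum is $0$ if $\Sigma$ is empty.

Write $\mu(x)=\varepsilon a$ with $a>0$ and $\varepsilon=\pm1$. Fix an
orthonormal basis of $H^0_{(2)}(X,L^p)$ made of weight vectors. The
left-hand side of \eqref{decay} is the sum of $|s(x)|^2$ over the basis
vectors $s$ of weight $m\leq0$ if $\varepsilon=1$, and of weight $m>0$ if
$\varepsilon=-1$. In both cases, $\varepsilon m\leq0$.

Let $\gamma$ be the trajectory of $-\varepsilon\grad\mu$ starting at $x$,
followed up to the first time $t_*\in(0,\infty]$ at which it meets
$\Sigma$. The function $y(t):=|\mu(\gamma(t))|$ satisfies
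$y'=-|d\mu|^2\circ\gamma$. So $\gamma$ stays in the compact set
$\{|\mu|\leq a\}$, and does exist up to time $t_*$. For each section $s$
in our sum, \eqref{ODE} gives
$\frac d{dt}|s(\gamma)|^2\geq4\pi p\,y\,|s(\gamma)|^2$, and hence
\begin{equation}\label{Gronwall}
|s(x)|^2\leq|s(\gamma(t))|^2\,\exp\Bigl(-4\pi p\int_0^ty\Bigr)
\qquad\text{for }0\leq t<t_*\,.
\end{equation}

Suppose first that $t_*=\infty$. Since $\mu$ is proper and $0$ is a
regular value, $|d\mu|$ has a positive lower bound on $\{|\mu|\leq a_0\}$
for some $a_0>0$. If $\gamma$ entered this set, it would reach $\Sigma$ in
finite time. Thus $y>a_0$ at all times, and as $s$ is bounded along
$\gamma$, \eqref{Gronwall} forces $s(x)=0$.

Suppose now that $t_*<\infty$. By (B), we have
$-(y^2)'\leq2C_0^2(1+a)^{2-2\delta}\,y$, which integrates to
$4\pi\int_0^{t_*}y\geq\psi(a)$. Letting $t\to t_*$ in \eqref{Gronwall} and
summing over $s$, we bound our sum by $e^{-p\psi(a)}B_p(\gamma(t_*))$.
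This proves \eqref{decay} in both cases.

The function $e^{-\psi(|\mu|)}$ is integrable over $X$, because
$\psi(a)\geq c\,a^{2\delta}$ for $a\geq1$ and some $c>0$, while
$\Vol(\{\mu\leq a\})$ grows at most polynomially. Since $\Sigma$ has
measure zero, dominated convergence gives $e^{-p\psi(|\mu|)}\to0$ in
$L^1$. By Lemma~\ref{Tian}, we have $\sup_\Sigma B_p=O(p^n)$ and
$p^{-n}\one_DB_p\to\one_D$ in $L^1$. The theorem now follows from
\eqref{decay}.
\end{proof}

\subsection{A trace formula}\label{tracesec}

From now on, $p$ is so large that $0<N_p<\infty$. For
$u\in L^\infty(X,\C)$, let $T_p(u):=\Pi_p\,u\,\Pi_p$, viewed as an
endomorphism of $\HH_p$. It satisfies $T_p(u)^*=T_p(\bar u)$ and
$\|T_p(u)\|\leq|u|_\infty$.

Fix $f\in L^\infty(X,\R)$. For $t\in\R$, the Hermitian operator
$T_p(e^{tf})$ is bounded below by $e^{-|t||f|_\infty}$, so we can define
\begin{equation}\label{Mdef}
M_{p,t}(u):=\Tr\bigl[T_p(e^{tf})^{-1}\,T_p(e^{tf}u)\bigr]\,.
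\end{equation}
This is linear in $u$, and
\begin{equation}\label{Mprop}
\begin{gathered}
M_{p,0}(u)=\int_Xu\,\rho_p\,dv_X\,,\qquad
M_{p,t}(\bar u)=\overline{M_{p,t}(u)}\,,\\
|M_{p,t}(u)|\leq N_p\,e^{2|t||f|_\infty}\,|u|_\infty\,.
\end{gathered}
\end{equation}
The next result is the main step of the proof.

\begin{prop}\label{loop}
Let $u,f\in\cinf_c(X,\R)$ and $t_0>0$. As $p\to\infty$, uniformly for
$|t|\leq t_0$,
\[
M_{p,t}(u)=M_{p,0}(u)+\frac tp\,M_{p,t}\bigl(\Gamma(u,f)\bigr)
+O\bigl(|t|\,p^{n-2}\bigr)\,.
\]
\end{prop}

\begin{proof}
By \eqref{lower}, multiplication by $u^-$ preserves the closed span of the
$L^2$-sections of weight $\leq0$. Since $P_p$ commutes with the action, it
maps this span into $\HH_p$. Therefore
\begin{equation}\label{key}
\Pi_p\,u^-\,\Pi_p=P_p\,u^-\,\Pi_p\,.
\end{equation}
Put $w:=e^{tf}$. From \eqref{key} and $\Pi_p(1-P_p)=0$, we get the exact
identity
\[
T_p(wu^-)-T_p(w)\,T_p(u^-)=\Pi_p\,(w-1)\,(1-P_p)\,u^-\,\Pi_p\,.
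\]
The real function $w-1$ vanishes outside the support of $f$, and satisfies
$|w-1|_{\CC^2}=O(|t|)$ and $\db(w-1)=t\,w\,\db f$. Corollary~\ref{Hankel}
thus gives, in operator norm,
\[
T_p(wu^-)=T_p(w)\,T_p(u^-)
+\frac t{2\pi p}\,T_p\bigl(w\,\langle\db u^-,\db f\rangle\bigr)
+O\bigl(|t|\,p^{-2}\bigr)\,.
\]
Multiply on the left by $T_p(w)^{-1}$, whose norm is at most
$e^{t_0|f|_\infty}$, and take the trace over $\HH_p$. Since $N_p=O(p^n)$,
we find
\[
M_{p,t}(u^-)=M_{p,0}(u^-)
+\frac t{2\pi p}\,M_{p,t}\bigl(\langle\db u^-,\db f\rangle\bigr)
+O\bigl(|t|\,p^{n-2}\bigr)\,.
\]
By \eqref{split} and \eqref{Mprop}, twice the real part of this equation
is the claim.
\end{proof}

\section{Determinantal point processes}

In Section~\ref{Gensec}, we express the Laplace transform of a linear
statistic through $T_p$. Parts (i) and (ii)--(iii) of Theorem~\ref{mainth}
are then proved in Sections~\ref{LLNsec} and \ref{CLTsec}. The assertions
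about $N_p$ are already contained in Theorem~\ref{density}.

\subsection{Generalities}\label{Gensec}

Let $f\in L^\infty(X,\R)$, and let $\{s_j\}$ be an orthonormal basis of
$\HH_p$. Expanding the determinant in \eqref{DPP} and its conjugate as
sums over permutations $\theta$ and $\theta'$, we obtain Andréief's
identity
\[
\IE\bigl[e^{t\NN_p[f]}\bigr]
=\frac1{N_p!}\sum_{\theta,\theta'}\operatorname{sgn}(\theta\theta')
\prod_{j=1}^{N_p}\langle e^{tf}s_{\theta(j)},s_{\theta'(j)}\rangle_p
=\det T_p(e^{tf})\,.
\]
At $t=0$, it confirms that \eqref{DPP} is a probability measure. Set
$\Lambda_p(t):=\log\IE[e^{t\NN_p[f]}]$. Differentiating the determinant
gives
\begin{equation}\label{Lambda}
\Lambda_p'(t)=M_{p,t}(f)\,,
\end{equation}
and in particular
\begin{equation}\label{moments}
\begin{split}
\IE[\NN_p[f]]&=\Lambda_p'(0)=\int_Xf\,\rho_p\,dv_X\,,\\
\IV[\NN_p[f]]&=\Lambda_p''(0)=\Tr\bigl[T_p(f^2)-T_p(f)^2\bigr]
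\leq N_p\,|f|_\infty^2\,.
\end{split}
\end{equation}

\subsection{Law of large numbers}\label{LLNsec}

\begin{proof}[Proof of Theorem~\ref{mainth}\,{\rm(i)}]
By \eqref{moments} and Theorem~\ref{density}, the mean of
$N_p^{-1}\NN_p[f]$ tends to $\Vol(D)^{-1}\int_Df\,dv_X$, and its variance
is at most $N_p^{-1}|f|_\infty^2$, which tends to $0$. Chebyshev's
inequality gives the convergence in probability.
\end{proof}

\subsection{Central limit theorem}\label{CLTsec}

\begin{proof}[Proof of Theorem~\ref{mainth}\,{\rm(ii)} and {\rm(iii)}]
Fix $f\in\cinf_c(X,\R)$ and $t_0>0$, and put
$b:=\Gamma(f,f)\in\cinf_c(X,\R)$. We apply Proposition~\ref{loop} twice.
For $u=b$, together with the bound in \eqref{Mprop}, it gives
\[
M_{p,t}(b)=M_{p,0}(b)+O(p^{n-1})\,.
\]
For $u=f$, together with \eqref{Lambda}, it then gives, uniformly for
$|t|\leq t_0$,
\begin{equation}\label{final}
\Lambda_p'(t)-\Lambda_p'(0)=t\,p^{n-1}\bigl(V_p+O(p^{-1})\bigr)\,,
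\qquad V_p:=p^{-n}\int_Xb\,\rho_p\,dv_X\,.
\end{equation}
By Theorem~\ref{density} and Lemma~\ref{Stokes}, we have
$V_p\to\int_Db\,dv_X=\sigma^2(f)$.

Dividing \eqref{final} by $t$ and letting $t\to0$ with $p$ fixed, we get
$p^{1-n}\,\IV[\NN_p[f]]=V_p+O(p^{-1})$. This proves (ii).

Given $\tau\in\R$, take $t_0>|\tau|$ and integrate \eqref{final} from $0$
to $t_p:=\tau\,p^{\frac{1-n}2}\in[-t_0,t_0]$. We obtain
\[
\log\IE\bigl[e^{\tau Y_p}\bigr]=\Lambda_p(t_p)-t_p\,\Lambda_p'(0)
=\frac{\tau^2}2\bigl(V_p+O(p^{-1})\bigr)
\longrightarrow\frac{\tau^2}2\,\sigma^2(f)\,.
\]
Convergence of the Laplace transforms on $\R$ implies convergence in
distribution, the limit being the point mass at $0$ if $\sigma^2(f)=0$.
Finally,
\[
N_p^\alpha\bigl(\NN_p[f]-\IE[\NN_p[f]]\bigr)=(p^{-n}N_p)^\alpha\,Y_p\,,
\]
and $p^{-n}N_p\to\Vol(D)$. This proves (iii).
\end{proof}

\end{document}
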